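\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{The strong Eshelby conjecture for axisymmetric eigenstresses:\\ global and local uniqueness of the ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong Eshelby conjecture says that an inclusion in an isotropic elastic solid is an ellipsoid if one uniform loading produces a uniform strain inside it. In three dimensions the open case is that of an eigenstress $\diag(\sigma_1,\sigma_1,\sigma_3)$. We prove the conjecture, with no assumption on the shape or the boundary, when $2\nu\le\sigma_3/\sigma_1\le 3-4\nu$, where $\nu$ is Poisson's ratio. For every other eigenstress we prove it near almost every ellipsoid and near every coaxial spheroid, including spheroids at which its linearisation is false. The full conjecture is not settled here.
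\end{abstract}

\section{Introduction}\label{intro}

The aim of this paper is to find the inclusions for which the transmission problem of three-dimensional elasticity has a uniform interior field under a single loading.

Maz'ya, Movchan and Nieves \cite{MMN} approximate Green's kernel for a body with small inclusions in terms of the dipole fields of the inclusions, that is, their responses to uniform loadings. Clouds of many inclusions are treated in \cite{Nieves}. For the circular inclusions used in the computations of \cite{MMN}, the dipole fields are affine inside the inclusion. Whenever this happens, the model transmission problem reduces to linear algebra. It is an old question for which shapes it happens.

Eshelby \cite{E57} showed that the strain in an ellipsoid is uniform, and asserted in \cite{E61} that no other shape has this property. The \emph{weak} form of this conjecture assumes uniformity for all loadings. It was proved by Kang and Milton \cite{KM} and by Liu \cite{Liu}. It reduces to the theorem of Dive \cite{Dive} and Nikliborc \cite{Nik} that only ellipsoids have a quadratic interior Newtonian potential. The \emph{strong} form assumes uniformity for one loading. It holds in the plane \cite{Send}. Its analogues in three dimensions fail for conductivity \cite{Liu} and for some anisotropic solids \cite{YHW1}.

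For isotropic solids in three dimensions, Ammari, Capdeboscq, Kang, Lee, Milton and Zribi \cite{ACKLMZ} proved the strong form when the eigenvalues of the eigenstress $\sigma$ are all equal or all distinct. In those cases the hypothesis implies directly that the Newtonian potential is quadratic. There remains the axisymmetric case
\begin{equation}\label{axi}
\sigma=\diag(\sigma_1,\sigma_1,\sigma_3),\qquad \sigma_1\ne\sigma_3,
\end{equation}
where the same reasoning leaves an unknown harmonic function of $x_1,x_2$ in the potential. Yuan, Huang and Wang \cite{YHW2} treat \eqref{axi} under additional hypotheses: uniformity for several combinations of moduli and eigenstresses at once, or an interior strain prescribed to be that of an ellipsoid, for restricted moduli.

Our first result needs no such hypothesis. Here $\nu\in(-1,1/2)$ is Poisson's ratio of the matrix.

\begin{theorem}\label{T1}
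Let $\sigma=\diag(\sigma_1,\sigma_1,\sigma_3)$, where $\sigma_1\neq0$ and
\begin{equation}\label{range}
\boxed{\;2\nu\le \sigma_3/\sigma_1\le 3-4\nu\;}
\end{equation}
If the eigenstress $\sigma$, applied in a bounded connected open set $\Omega\subset\R^3$, produces a uniform strain in $\Omega$, then $\Omega$ is an ellipsoid up to a null set.
\end{theorem}

The proof converts the hypothesis into a statement about an anisotropic inverse-square force. We then show that the converse of Newton's theorem on ellipsoids holds for every such force of one sign. Theorems \ref{T2} and \ref{T3} concern the other eigenstresses, and the table summarises all three.

\begin{center}
\begin{tabular}{|l|p{7.4cm}|}
\hline Eigenstress & Inclusions for which the conjecture is proved\\
\hline\hline $2\nu\le\sigma_3/\sigma_1\le3-4\nu$ & All.\\
\hline $\sigma_3/\sigma_1<2\nu$, or $\sigma_1=0$ & Those near any ellipsoid, and all simply connected Lipschitz ones whose inertia tensor is invariant under rotations about the $x_3$-axis.\\
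\hline $\sigma_3/\sigma_1>3-4\nu$ & Those near almost any ellipsoid, and those near any spheroid with axis $x_3$.\\
\hline
\end{tabular}
\end{center}

The last range contains a real obstacle. For each eigenstress in it, there are spheroids with non-ellipsoidal deformations that keep the strain uniform to first order. We show that these deformations are obstructed at second order.

The paper is arranged in the following way. Section \ref{notation} formulates the problem in terms of potentials, and Section \ref{model} collects the model fields of the ball. The converse of Newton's theorem is proved in Section \ref{newton} and applied in Section \ref{global}. Section \ref{linear} studies the linearised problem, and Section \ref{local} proves the local theorem. Section \ref{examples} gives examples and lists what remains open.

\section{Main notations}\label{notation}

A \emph{domain} is a bounded connected open set, and $\chi_\Omega$ is the characteristic function of $\Omega$. We identify a domain with an ellipsoid if they differ by a null set. The ball of radius $R$ about the origin is $B_R$, and $B=B_1$. The mean value over the unit sphere $\Sp$ is written $\av{\cdot}$. We denote by $P_n$ the Legendre polynomial and by $\cH_n$ the spherical harmonics of degree $n$. The homogeneous polynomials of degree $n$ form the space $\cP_n$, so that $\cP_n=\cH_n\oplus\cH_{n-2}\oplus\cdots$ on $\Sp$.

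A \emph{kernel} is an even function $k$, smooth away from $0$ and homogeneous of degree $-1$. It is recovered from its symbol $\hat k$ by the plane wave formula
\begin{equation}\label{plane}
k(x)=\frac1{2\pi}\av{\hat k(\xi)\,\delta(\xi\cdot x)}.
\end{equation}

Let $C$ be the isotropic elasticity tensor with shear modulus $\mu>0$ and Poisson's ratio $\nu$, and let $e(u)$ be the strain of a displacement $u$. For a symmetric matrix $\sigma\ne0$, consider
\begin{equation}\label{esh}
\dv\big(Ce(u)-\sigma\chi_\Omega\big)=0\ \text{ in }\R^3,\qquad u(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
We say that $\Omega$ has the \emph{Eshelby property} for $\sigma$ if $e(u)$ is constant in $\Omega$. Since $\Omega$ is connected, this means that $u$ is affine there.

This covers the transmission problem. Suppose a perfectly bonded inclusion with elasticity tensor $C_I$ has constant strain $e_I$ under a uniform remote loading. Then the perturbation of the displacement solves \eqref{esh} with $\sigma=(C-C_I)e_I$.

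Let $V[f]$ be the Newtonian potential of $f$, with symbol $|\xi|^{-2}$. For a smooth even function $g$ on $\Sp$, define the \emph{central field}
\begin{equation}\label{central}
F_g[f](x)=\int g\Big(\frac{x-y}{|x-y|}\Big)\frac{x-y}{4\pi|x-y|^3}\,f(y)\,dy .
\end{equation}
Then $F_1=-\nabla V$ and $\dv F_g[f]=\av g f$. In the case \eqref{axi} we put
\[
\gamma=\frac{(1-2\nu)\sigma_1}{\sigma_3-\sigma_1},\qquad
\beta=1-2\gamma=\frac{\sigma_3-(3-4\nu)\sigma_1}{\sigma_3-\sigma_1}.
\]
The three rows of the table correspond to $\beta\notin(0,3)$, to $1\le\beta<3$ and to $0<\beta<1$. Let $U[f]$ be the potential whose symbol and kernel are
\[
\frac{\xi_3^2-\gamma|\xi|^2}{|\xi|^4}\qquad\text{and}\qquad\frac{\beta-x_3^2/|x|^2}{8\pi|x|}.
\]
Differentiation of the kernel gives
\begin{equation}\label{key}
2\mathbf e_3\,\partial_3V-2\nabla U=F_g,\qquad g(\omega)=\beta-3\omega_3^2,\qquad \av g=\beta-1 .
\end{equation}

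\begin{lemma}\label{reduce}
a) Let the eigenvalues of $\sigma$ be all equal or all distinct. If $\Omega$ has the Eshelby property, then $F_1[\chi_\Omega]$ is affine in $\Omega$.

b) In the case \eqref{axi}, $\Omega$ has the Eshelby property if and only if
\begin{equation}\label{two}
\partial_3V[\chi_\Omega]\ \text{ and }\ \nabla U[\chi_\Omega]\ \text{ are affine in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The argument is that of \cite{ACKLMZ}. With $\varkappa=1/(2-2\nu)$, the Fourier transform of \eqref{esh} is
\[
\mu\hat u=-i\Big(\frac{\sigma\xi}{|\xi|^2}-\varkappa\,\frac{(\xi\cdot\sigma\xi)\,\xi}{|\xi|^4}\Big)\hat\chi_\Omega .
\]
If $\sigma$ is scalar, $u$ is a nonzero multiple of $\nabla V$. In general, take $\sigma$ diagonal. If $u$ is affine in $\Omega$, its curl is constant, so $(\sigma_i-\sigma_j)\partial_i\partial_jV$ is constant in $\Omega$ for all $i,j$. Together with $\Delta V=-1$, this shows that $\partial_iV$ is affine whenever $\sigma_i$ is a simple eigenvalue. Part a) follows. So does b), because in the case \eqref{axi}
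\[
\mu u=(\sigma_3-\sigma_1)\big(\varkappa\nabla U-\mathbf e_3\,\partial_3V\big).\qedhere
\]
\end{proof}

\section{Special solutions in the model domain}\label{model}

An ellipsoid centred at the origin has the form $TB$, with $T$ symmetric and positive definite. We use the \emph{reference coordinates} $y=T^{-1}x$, keep the letters $V$ and $U$, and write $\partial$ for $\partial/\partial x_3$. In these coordinates $\partial$, $V$ and $U$ have the symbols $i\ell$, $1/Q$ and $M$, where
\[
\ell(\xi)=(T^{-1}\xi)_3,\qquad Q(\xi)=|T^{-1}\xi|^2,\qquad M=\frac{\ell^2-\gamma Q}{Q^2}.
\]
The field $T^{-1}F_g$ becomes the central field with the weight
\[
g_T(\omega)=\det T\,|T\omega|^{-3}\,g(T\omega/|T\omega|).
\]
The factor in front of $g$ is the Jacobian of $\omega\mapsto T\omega/|T\omega|$, so $\av{g_T}=\av g$.

\medskip\noindent\textbf{1. Volume potentials.}
Let $k(r\omega)=g(\omega)/(4\pi r)$, with $g$ any smooth even function. The distances $r_\pm$ from $y\in B_R$ to $\partial B_R$ in the directions $\pm\omega$ satisfy $r_--r_+=2\omega\cdot y$ and $r_+r_-=R^2-|y|^2$. Polar coordinates about $y$ therefore give, in $B_R$,
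\begin{equation}\label{ball}
k*\chi_{B_R}=\av{g(\omega)\Big((\omega\cdot y)^2+\frac{R^2-|y|^2}2\Big)},\qquad
F_g[\chi_{B_R}]=\av{g(\omega)(\omega\cdot y)\,\omega}.
\end{equation}
In particular every ellipsoid satisfies \eqref{two}.

\medskip\noindent\textbf{2. Single layers.}
A function $Y$ on $\Sp$ is identified with the measure $Y\,d\omega$. By \eqref{plane} and the Funk--Hecke formula,
\begin{equation}\label{layer}
k*Y(y)=\av{\hat k(\xi)\,Y(\xi)\,P_n(\xi\cdot y)},\qquad Y\in\cH_n,\quad|y|\le1 .
\end{equation}
This is a form of the classical polynomial property of ellipsoids, cf.\ \cite{AB}. The trace of \eqref{layer} on $\Sp$ lies in $\cH_n$, and
\begin{equation}\label{form}
\int_{\Sp}\overline Y\,(k*Y)=\frac1{2n+1}\int_{\Sp}\hat k\,|Y|^2 .
\end{equation}

\begin{lemma}\label{boundary}
Let $k(r\omega)=g(\omega)/(4\pi r)$. If $Y$ is continuous and $F_g[Y]=0$ in $B$, then $k*Y=\av gY$ on $\Sp$.
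\end{lemma}

\begin{proof}
For $|x|=1$ we have $2y\cdot(y-x)=|y-x|^2-(1-|y|^2)$. Hence $2y\cdot F_g[Y]=k*Y-\mathcal G[Y]$ in $B$, where the kernel of $\mathcal G$ is the Poisson kernel multiplied by $g((y-x)/|y-x|)$. Differentiating \eqref{ball} in $R$ gives $F_g[1]=0$ and $k*1=\av g$, so $\mathcal G[1]=\av g$. Since $g$ is bounded, $\mathcal G[Y](y)\to\av gY(\omega)$ as $y\to\omega\in\Sp$.
\end{proof}

\noindent\textbf{3. Exterior test functions.}
Let $n\ge4$ be even, and let
\begin{equation}\label{Theta}
\Theta=p_0+\frac\ell Q\,p_1+Mp_2\ \text{ on }\Sp,\qquad p_0\in\cP_{n-2},\quad p_1\in\cP_{n-1},\quad p_2\in\cP_n .
\end{equation}
Define a polynomial $\Pi$ and, for $|y|>1$, a function $\Phi$ by
\[
\Pi(y)=\av{\Theta(\xi)P_n(\xi\cdot y)},\qquad
\Phi(y)=\av{\Theta(\xi)P_n(\xi\cdot y)\,\mathbf 1_{|\xi\cdot y|<1}} .
\]
Note that $\Pi=0$ if $\Theta$ is orthogonal to $\cP_n$ in $L^2(\Sp)$.

\begin{lemma}\label{test}
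The function $\Phi$ extends analytically to $\{|y|>r_0\}$ for some $r_0<1$, and
\begin{equation}\label{expand}
\Phi(r\omega)=\Pi(r\omega)-(r-1)\Theta(\omega)+O\big((r-1)^2\big)\quad\text{as }r\to1 .
\end{equation}
The radius $r_0$ and the remainder are uniform for $T,p_0,p_1,p_2$ in compact sets.

Let $f$ be bounded, compactly supported and zero in $B_{r_1}$ for some $r_1>r_0$. If $\partial V[f]$ and $\nabla U[f]$ are affine near the origin, then $\int f\Phi=0$.
\end{lemma}

\begin{proof}
Let $\bar\Theta(\omega,t)$ be the mean of $\Theta(t\omega+\sqrt{1-t^2}\,\omega')$ over unit vectors $\omega'\perp\omega$. This mean is even in the square root, and $\Theta$ is holomorphic near $\Sp$. So $\bar\Theta$ is analytic for $t$ in a neighbourhood of $[-1,1]$. The formula
\[
\Phi(r\omega)=\Pi(r\omega)-\int_{1/r}^1P_n(rt)\,\bar\Theta(\omega,t)\,dt
\]
gives both the extension and \eqref{expand}.

For $r>1$ we also have $\Phi(r\omega)=\frac1{2r}\int_{-1}^1P_n(s)\bar\Theta(\omega,s/r)\,ds$. Expand $\bar\Theta$ in powers of $s/r$. For large $|y|$ this gives a uniformly convergent series
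\[
\Phi(y)=\sum_{j\ge0}c_j\av{\Theta(\xi)\,\delta^{(n+2j)}(\xi\cdot y)} .
\]
Let $k_V$ and $k_U$ be the kernels of $V$ and $U$. By \eqref{plane}, the $j$th term is a multiple of
\[
\Delta^{j+1}p_0(\nabla)\frac1{4\pi|y|}+\Delta^jp_1(\nabla)\,\partial k_V+\Delta^jp_2(\nabla)\,k_U .
\]
The first summand is zero for $y\ne0$. Up to sign, the integrals of the others against $f$ are derivatives at the origin of $\partial V[f]$ and $\nabla U[f]$, of order at least three. These vanish. As each term is homogeneous, $\int f(y)\Phi(\lambda y)\,dy=0$ for large $\lambda$. This integral is analytic for $\lambda>r_0/r_1$, so it vanishes at $\lambda=1$.
\end{proof}

\section{A converse of Newton's theorem for central fields}\label{newton}

\begin{prop}\label{conv}
Let $g$ be smooth, even and positive almost everywhere on $\Sp$. If $F_g[\chi_\Omega]$ is affine in a domain $\Omega$, then $\Omega$ is an ellipsoid.
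\end{prop}

For $g=1$ this is the theorem of Dive and Nikliborc. The proof below is an infinitesimal form of Blaschke's argument \cite{Bl} that Steiner symmetrisation lowers the determinant of the inertia tensor. Continuous symmetrisation has been used to prove radial symmetry of stationary shapes, see \cite{Brock,GPSY}.

\begin{proof}
Put the origin at the centroid of $\Omega$, and set
\[
J=\int_\Omega x\otimes x\,dx,\qquad S=J^{-1},\qquad \kappa(\omega)=\omega\cdot S\omega .
\]

\emph{a) An inequality for each direction.} For $\omega\in\Sp$ let
\[
v_\omega(x)=\frac12\int_\R\operatorname{sign}(t)\,\chi_\Omega(x-t\omega)\,dt,\qquad
\theta(\omega)=\int_\Omega(\omega\cdot Sx)\,v_\omega\,dx .
\]
Take a line parallel to $\omega$, parametrised by $s=\omega\cdot x$, which meets $\Omega$ in a set $I$ of length $L$. Along this line $v_\omega$ rises from $-L/2$ to $L/2$ with derivative $\chi_I$. So $v_\omega$ carries Lebesgue measure on $I$ to that on $(-L/2,L/2)$, and $\int_Iv_\omega\,ds=0$. Both $v_\omega$ and $s-v_\omega$ are nondecreasing, hence $\int_I(s-v_\omega)v_\omega\,ds\ge0$.

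Now integrate over all lines parallel to $\omega$. The vector $\int_\Omega xv_\omega$ is parallel to $\omega$, so it equals $(\theta/\kappa)\omega$. Therefore $\int_\Omega v_\omega^2\le\int_\Omega sv_\omega=\theta/\kappa$. Since $\int_\Omega(\omega\cdot Sx)^2=\kappa$, we obtain
\begin{equation}\label{deficit}
\int_\Omega\big(\omega\cdot Sx-\kappa v_\omega\big)^2dx\le\kappa\,(1-\theta).
\end{equation}

\emph{b) The average over directions.} Polar coordinates in \eqref{central} give $F_g[\chi_\Omega]=\av{g(\omega)v_\omega\,\omega}$. In $\Omega$ this field equals $Ax+b$, and its divergence is $\tr A=\av g$. Hence
\[
\av{g\theta}=\int_\Omega Sx\cdot F_g[\chi_\Omega]\,dx=\tr(SAJ)=\tr A=\av g .
\]
By \eqref{deficit}, $\theta\le1$. So $\theta(\omega)=1$ for almost every $\omega$.

\emph{c) The case of equality.} For such $\omega$, \eqref{deficit} gives $v_\omega=\omega\cdot Sx/\kappa$ almost everywhere in $\Omega$. On each line parallel to $\omega$ the right-hand side is $s+\mathrm{const}$. So almost every section $I$ is, up to a null set, an interval with midpoint on the plane $\omega\cdot Sx=0$.

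In the coordinates $S^{1/2}x$, these planes are perpendicular to the corresponding lines. Thus $\chi_\Omega$ is invariant under almost every orthogonal reflection, and by continuity in $L^1$ under all of them. It is therefore radial. A radial set in which almost every section by a line is an interval is a ball.
\end{proof}

\section{Inclusions of arbitrary shape}\label{global}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\sigma_1=\sigma_3$, use Lemma \ref{reduce}a) and Proposition \ref{conv} with $g=1$. Otherwise, Lemma \ref{reduce}b) and \eqref{key} show that $F_g[\chi_\Omega]$ is affine in $\Omega$ for $g=\beta-3\omega_3^2$. We have
\[
\beta(\beta-3)=-\frac{2\,(\sigma_3-2\nu\sigma_1)\,(\sigma_3-(3-4\nu)\sigma_1)}{(\sigma_3-\sigma_1)^2},
\]
and this is nonnegative by \eqref{range}. So one of $g$ and $-g$ is positive almost everywhere, and Proposition \ref{conv} applies.
\end{proof}

For $1\le\beta<3$ the weight $g$ changes sign, but the symbol of $U$ does not.

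\begin{theorem}\label{T2}
Let $\sigma$ satisfy \eqref{axi} with $\beta\ge1$. Let $\Omega$ be a simply connected Lipschitz domain with centroid at the origin, and suppose that $\int_\Omega x\otimes x\,dx$ is invariant under rotations about the $x_3$-axis. If $\Omega$ has the Eshelby property, it is a spheroid.
\end{theorem}

The condition on the inertia tensor holds, for instance, if the $x_3$-axis is an axis of symmetry of order at least three.

\begin{proof}
Let $D=x_1\partial_2-x_2\partial_1$ and $f=D\chi_\Omega$. This is a measure on $\partial\Omega$ with bounded density, so it has finite Newtonian energy. The function $U[\chi_\Omega]$ is $C^1$, and it equals a quadratic polynomial $q$ on $\overline\Omega$. Since $U$ commutes with $D$, we have $U[f]=Dq$ on $\overline\Omega$. Therefore
\[
(2\pi)^{-3}\int\frac{\xi_3^2-\gamma|\xi|^2}{|\xi|^4}\,|\hat f|^2d\xi=\int U[f]\,df=-\int_\Omega D^2q\,dx=0 .
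\]
The last equality holds because the moments of $\Omega$ up to order two are invariant under the rotations. As $\gamma\le0$, we get $f=0$. So $\Omega$ is a body of revolution, and it meets the axis because it is simply connected.

In a small ball of $\Omega$ centred on the axis, \eqref{two} shows that $V[\chi_\Omega]$ is a quadratic polynomial plus a harmonic function of $x_1,x_2$. Averaging over rotations replaces that function by a constant. So $V[\chi_\Omega]$ is quadratic in the ball, and by analyticity in all of $\Omega$. Now apply Proposition \ref{conv} with $g=1$.
\end{proof}

\section{The linearised problem on an ellipsoid}\label{linear}

From now on $\sigma$ satisfies \eqref{axi}. In the reference coordinates of $TB$, let $\cK(T)$ be the space of real $Y\in L^2(\Sp)$ which are orthogonal to $\cH_0\oplus\cH_1\oplus\cH_2$ and for which $\partial V[Y]$ and $\nabla U[Y]$ are affine in $B$. These are the normal displacements, transverse to the family of ellipsoids, that preserve the Eshelby property to first order.

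A \emph{coaxial spheroid} is, up to scale, one with $T=\diag(1,1,\tau^{-1/2})$, $\tau>0$. For it, $Q=Q_\tau(\xi_3)$ on $\Sp$, where $Q_\tau(s)=1+(\tau-1)s^2$. Put $z=y_1+iy_2$ and
\begin{equation}\label{gam}
\gamma_m(\tau)=\int_0^1\frac{\tau s^2(1-s^2)^m}{Q_\tau(s)^2}\,ds\Big/\int_0^1\frac{(1-s^2)^m}{Q_\tau(s)}\,ds .
\end{equation}

\begin{lemma}\label{kernel}
a) If $Y\in\cK(T)$, then each of its components $Y_n\in\cH_n$ satisfies $\partial V[Y_n]=0$ and $\nabla U[Y_n]=0$ in $B$.

b) If $\beta\ge1$, then $\cK(T)=\{0\}$ for every $T$.

c) For a coaxial spheroid, at most one $m\ge3$ satisfies $\gamma_m(\tau)=\gamma$. If there is one, then $\cK(T)=\{\re(cz^m):c\in\mathbb C\}$. Otherwise $\cK(T)=\{0\}$.

d) Let $0<\beta<1$. Then $\cK(T)=\{0\}$ for almost every $T$. However, for each $m\ge3$ there is a $\tau$ with $\gamma_m(\tau)=\gamma$.
\end{lemma}

\begin{proof}
a) The integral of a polynomial of degree $j$ over the section $B\cap\{\xi\cdot y=s\}$ is $1-s^2$ times a polynomial in $s$ of degree at most $j$. The polynomials $P_n'$ are orthogonal with the weight $1-s^2$. So by \eqref{layer}, each first derivative of $k*Y_n$ is a polynomial of degree at most $n-1$ which is orthogonal in $L^2(B)$ to all polynomials of degree less than $n-1$.

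The map $Y\mapsto\nabla k*Y$ is bounded from $L^2(\Sp)$ to $L^2(B)$. Thus $\partial V[Y]=\sum_{n\ge3}\partial V[Y_n]$ is an orthogonal series whose terms are orthogonal to affine functions. Its sum is affine, so every term is zero. The same applies to $\nabla U$.

b) By a), $U[Y_n]$ is constant on $\overline B$, so \eqref{form} gives $\int MY_n^2=0$. Since $\gamma\le0$, $M$ is positive almost everywhere.

c) The trace of $V$ acts on $\cH_n$, commutes with rotations about the axis, and is positive by \eqref{form}. So it is diagonal in the standard basis of $\cH_n$, with positive eigenvalues. If $\partial V[Y_n]=0$, then $V[Y_n]$ is a harmonic polynomial in $y_1,y_2$ with trace in $\cH_n$. Hence $Y_n=\re(cz^n)$. Conversely, for such $Y_n$, \eqref{form} gives
\[
V[Y_n]=\lambda_n(\tau)\re(cz^n)\ \text{ in }B,\qquad \lambda_n(\tau)=c_n\int_0^1\frac{(1-s^2)^n}{Q_\tau(s)}\,ds,\quad c_n>0 .
\]
Since $M=-(\tau\partial_\tau+\gamma)Q^{-1}$, we get $U[Y_n]=(\gamma_n(\tau)-\gamma)\lambda_n(\tau)\re(cz^n)$.

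Finally, $\gamma_n(\tau)$ is a weighted mean of the strictly increasing function $\tau s^2/Q_\tau(s)$. Passing from $n$ to $n+1$ multiplies the weight by the strictly decreasing function $1-s^2$. So $\gamma_{n+1}(\tau)<\gamma_n(\tau)$.

d) Here $0<\gamma<1/2$. Since $Q_\tau\ge1-s^2$, we have $\gamma_m(\tau)\to0$ as $\tau\to0$. The substitution $s=t/\sqrt\tau$ shows that $\gamma_m(\tau)\to1/2$ as $\tau\to\infty$. This proves the second claim.

For fixed $n\ge3$, the map $Y\mapsto(\partial V[Y],\nabla U[Y])$ from $\cH_n$ to polynomials depends analytically on $T$. By c), it is injective for coaxial spheroids with small $\tau$. So its Gram determinant vanishes only on a null set of matrices $T$. Take the union of these sets over $n$ and use a).
\end{proof}

\section{Inclusions close to an ellipsoid}\label{local}

We call an ellipsoid $E=TB$ \emph{isolated} if there is a $\delta>0$ such that every domain $\Omega$ with the Eshelby property and with
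\[
(1-\delta)E\subset\Omega\subset(1+\delta)E
\]
is an ellipsoid. No regularity of $\partial\Omega$ is assumed. The isolated ellipsoids clearly form an open set.

\begin{theorem}\label{T3}
Let $\sigma$ satisfy \eqref{axi}. If $\beta\notin(0,1)$, every ellipsoid is isolated. If $\beta\in(0,1)$, the isolated ellipsoids form an open set of full measure which contains every coaxial spheroid, and in particular every ball.
\end{theorem}

The last two steps of the proof use a test function that vanishes on the comparison surface. This idea goes back to Kuran \cite{Kuran}.

\begin{proof}
Suppose $T_0B$ is not isolated. Then there are non-ellipsoidal domains $\Omega_i$ as in the definition, with $\delta_i\to0$. By Theorem \ref{T1}, $\beta>0$. We shall show that $\beta\ne1$, that $\cK(T_0)\ne\{0\}$, and that $T_0B$ is not a coaxial spheroid. By Lemma \ref{kernel}b) and d), this proves the theorem.

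\smallskip\emph{a) Normalisation.}
After a small translation, $\Omega_i$ has its centroid at the origin. Let $T_iB$ be the ellipsoid with the same volume and a proportional inertia tensor. Then $T_i\to T_0$. We work in the reference coordinates of $T_iB$ and omit the index $i$. Put
\[
f=\chi_\Omega-\chi_B,\qquad\psi=|y|^2-1,\qquad\ep^2=\int\psi f=\int|\psi f|>0 .
\]
The support of $f$ shrinks to $\Sp$, and
\begin{equation}\label{mom}
\int f=0,\qquad\int yf=0,\qquad\int y\otimes y\,f=\frac{\ep^2}3\,\mathrm{Id}.
\end{equation}
Both $\Omega$ and $B$ satisfy \eqref{two}. So $\partial V[f]$ and $\nabla U[f]$ are affine in a ball $B_{1-o(1)}$.

On $\Sp$ define
\[
\eta=\int f(r\omega)\,r^2dr,\qquad\eta^*=\int|f(r\omega)|\,r^2dr,\qquad\rho=\ep^{-2}\int\psi f(r\omega)\,r^2dr .
\]
Then $\rho\ge0$ and $\int_{\Sp}\rho=1$. In the variable $s=(r^3-1)/3$ we have $\psi=2s(1+o(1))$. On each ray, $f=\pm1$ on a subset of $\{\pm s>0\}$ of some measure $\eta_\pm$, and $f=0$ elsewhere. Thus $\int2|sf|\,ds\ge\eta_+^2+\eta_-^2$, and
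\begin{equation}\label{eta}
\eta^2\le(1+o(1))\,\ep^2\rho,\qquad(\eta^*)^2\le3\ep^2\rho .
\end{equation}

Along a subsequence, $\eta/\ep$ converges weakly in $L^2(\Sp)$ to some $Y$, and $f/\ep$ converges to $Y\,d\omega$ as measures. Passing to the limit in \eqref{mom} and in the interior fields gives $Y\in\cK(T_0)$.

Let $K_i(x,y)$ be bounded by $\mathrm{const}/|x-y|$ near $\Sp\times\Sp$, continuous off the diagonal, and locally uniformly convergent there to $K$. Then
\begin{equation}\label{bil}
\ep^{-2}\iint K_i\,f(x)f(y)\,dx\,dy\to\iint_{\Sp\times\Sp}K\,Y(\omega)Y(\omega')\,d\omega\,d\omega' .
\end{equation}
Indeed, by \eqref{eta} and Schur's test, the region $|x-y|<h$ contributes at most $\mathrm{const}\,h\,\ep^{-2}\|\eta^*\|_{L^2}^2=O(h)$. Once this region is removed by a continuous cut-off, weak convergence applies.

\smallskip\emph{b) Strong convergence for $\beta\ne1$.}
Let $g=\beta-3\omega_3^2$ and $k(r\omega)=g_T(\omega)/(4\pi r)$. For $G=\Omega$ and for $G=B$, the field $F_{g_T}[\chi_G]$ is affine in $G$ with divergence $\beta-1$, and $G$ is centred with a scalar inertia tensor. Hence
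\[
\frac{\beta-1}3\int_G|y|^2=\int_Gy\cdot F_{g_T}[\chi_G]=\frac12\iint_{G\times G}k(x-y).
\]
Subtracting the two identities, we get
\[
\frac{\beta-1}3\,\ep^2=\int f\,(k*\chi_B)+\frac12\iint k(x-y)f(x)f(y).
\]
The function $k*\chi_B$ is bounded in $C^{1,1/2}$, so near $\Sp$ it differs from the polynomial in \eqref{ball} by $O(|\psi|^{3/2})$. By \eqref{mom}, the first term on the right is therefore $(\beta-1)(\frac13-\frac12)\ep^2+o(\ep^2)$. Now \eqref{bil} yields
\[
\int_{\Sp}Y\,(k*Y)=\beta-1 ,
\]
with $k$ taken at $T_0$. On the other hand, \eqref{key} and Lemmas \ref{kernel}a) and \ref{boundary} give $k*Y_n=(\beta-1)Y_n$ for every $n$. Hence $k*Y=(\beta-1)Y$.

For $\beta\ne1$ it follows that $\|Y\|_{L^2}=1$. In particular $\cK(T_0)\neq\{0\}$. By \eqref{eta}, $\eta/\ep\to Y$ strongly in $L^2$. Since $\int\rho=1$, \eqref{eta} also gives
\begin{equation}\label{strong}
\rho\to Y^2\quad\text{in }L^1(\Sp).
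\end{equation}

\emph{c) The second-order identity.}
Let $\Theta$ have the form \eqref{Theta} for $T_i$, with $n$ fixed and $p_0,p_1,p_2$ bounded in $i$. For large $i$, Lemma \ref{test} gives $\int f\Phi=0$. As $r-1=\psi/2+O(\psi^2)$, \eqref{expand} turns this into
\begin{equation}\label{second}
\int_{\Sp}\Theta\rho=2\ep^{-2}\int f\,\Pi+o(1).
\end{equation}
In particular, $\int\Theta\rho\to0$ if $\Theta\perp\cP_n$.

\smallskip\emph{d) Coaxial spheroids for $\beta\ne1$.}
Suppose $T_0B$ is a coaxial spheroid. By Lemma \ref{kernel}c), $Y=\re(cz^m)$ with $c\ne0$ and $m\ge3$. Take $n=2m-2$, so that $n>m$.

Let $L_T$ map $(p_0,p_1,p_2)$ to the orthogonal projection of \eqref{Theta} on $\cP_n$. We claim that $L_{T_0}$ is onto. Let $Z\in\cP_n$ be orthogonal to its range. Then $Z\perp\cP_{n-2}$, so $Z\in\cH_n$. Also $Z$ is orthogonal to $(\ell/Q)\cP_{n-1}$ and to $M\cP_n$, so \eqref{layer} gives $Z\in\cK(T_0)$. Since $n\ne m$, $Z=0$.

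It follows that each element of $\ker L_{T_0}$ is a limit of elements of $\ker L_{T_i}$. By \eqref{strong} and \eqref{second},
\begin{equation}\label{obstr}
\int_{\Sp}\Theta Y^2=0\quad\text{for every $\Theta\perp\cP_n$ of the form \eqref{Theta} at $T_0$.}
\end{equation}

Let $R$ be the orthogonal polynomial of degree $2m$ on $(-1,1)$ for the weight $Q_\tau^{-2}$, and put $\Theta=R(\xi_3)/Q^2$. Then $\Theta\perp\cP_n$. Since $R$ is even, on $\Sp$ it is a form of degree $m$ in the two variables $\xi_3^2$ and $\xi_1^2+\xi_2^2$. In these variables the quadratic form $\ell^2Q$ and the linear form $\ell^2-\gamma Q$ are coprime, because $\gamma\ne0$. Hence
\[
R=\ell^2Q\,a+(\ell^2-\gamma Q)\,b
\]
with forms $a$ and $b$ of degrees $m-2$ and $m-1$. So $\Theta$ has the form \eqref{Theta}, with $p_0=0$, $p_1=\ell a$ and $p_2=b$. But
\[
\int_{\Sp}\Theta Y^2=\pi|c|^2\int_{-1}^1\frac{(1-s^2)^mR(s)}{Q_\tau(s)^2}\,ds\ne0,
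\]
since $(1-s^2)^m$ has degree exactly $2m$. This contradicts \eqref{obstr}.

\smallskip\emph{e) The case $\beta=1$.}
Now $M=\ell^2/Q^2$, and $Y=0$ by Lemma \ref{kernel}b). We first show that $\rho$ concentrates on the circle $\ell=0$.

Let $p(y)=\frac12\ell(y)(7|y|^2-5)$. This polynomial is orthogonal to affine functions in $L^2(B)$. Its integral over $B\cap\{\xi\cdot y=s\}$ is $\frac\pi{10}\ell(\xi)(1-s^2)P_4'(s)$, whose derivative in $s$ is $-2\pi\ell(\xi)P_4(s)$. By \eqref{plane}, $\partial V[p\chi_B]=-\Pi$ in $B$, where $\Pi$ corresponds to $n=4$ and $\Theta=\ell^2/Q$.

Let $a_\Omega$ and $a_B$ be the affine functions equal to $\partial V[\chi_\Omega]$ in $\Omega$ and to $\partial V[\chi_B]$ in $B$. Put
\[
K(x,y)=(p(x)-p(y))\,\partial k_V(x-y),\qquad\Lambda(x)=\int_BK(x,y)\,dy .
\]
The kernel $K$ is symmetric, and $\int_Gpa_G=\frac12\iint_{G\times G}K$ for $G=\Omega$ and $G=B$. Subtract these identities and use the orthogonality of $p$:
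\[
\int fp\,a_\Omega=\int f\Lambda+\frac12\iint Kf(x)f(y).
\]
The last term is $o(\ep^2)$ by \eqref{bil}. The derivatives of $K$ of order $j\le2$ are $O(|x-y|^{-1-j})$, so $\Lambda$ is bounded in $C^{1,1/2}(B_2)$. Since $\Lambda=pa_B+\Pi$ in $B$, we obtain
\[
\int f\,\Pi=\int fp\,(a_\Omega-a_B)+o(\ep^2).
\]
Near the origin $a_\Omega-a_B=\partial V[f]$, so its coefficients are $o(\ep)$ because $Y=0$. Also $\int|f|=O(\ep)$. Hence $\int f\Pi=o(\ep^2)$, and \eqref{second} gives $\int_{\Sp}\ell^2\rho\to0$.

Finally, $M$ is positive almost everywhere, so there is a unique $p_2\in\cP_4$ for which $\Theta=1+Mp_2$ is orthogonal to $\cP_4$. It depends continuously on $T$, and $\Theta$ has the form \eqref{Theta} with $p_0=|\xi|^2$. By \eqref{second}, $\int\Theta\rho\to0$. But $\int\Theta\rho=1+O(\int\ell^2\rho)\to1$. This contradiction completes the proof.
\end{proof}

\section{Examples and the remaining cases}\label{examples}

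\subsection*{Example 1: an anisotropic misfit}
Write $\sigma=Ce^*$, with the eigenstrain $e^*=\diag(e_1,e_1,e_3)$. Such eigenstrains describe the thermal or lattice misfit of a hexagonal or tetragonal particle. Condition \eqref{range} becomes
\[
0\le e_3/e_1\le\frac3{1-2\nu}.
\]
The upper limit is $6$ for $\nu=1/4$ and $9$ for $\nu=1/3$. For each such misfit, only ellipsoids are uniformly strained.

\subsection*{Example 2: a ball with a first-order counterexample}
For $\tau=1$, formula \eqref{gam} gives $\gamma_m=1/(2m+3)$. Let $m\ge3$ and
\[
\sigma_3/\sigma_1=1+(1-2\nu)(2m+3).
\]
By Lemma \ref{kernel}, the strain in the domain $\{r\omega: r<1+t\re(\omega_1+i\omega_2)^m\}$ is uniform up to $O(t^2)$ on compact subsets of $B$. The distance of this domain from the ellipsoids is of order $t$. By Theorem \ref{T3}, no higher-order correction of the shape makes the strain exactly uniform.

\subsection*{What remains open}
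A counterexample to the strong conjecture would have to satisfy \eqref{axi} with $0<\beta<3$. For $1\le\beta<3$, counterexamples cannot accumulate at any ellipsoid, and a simply connected Lipschitz one cannot have an inertia tensor that is axisymmetric about $x_3$. For $0<\beta<1$, the ellipsoids at which they could accumulate form a closed null set that contains no coaxial spheroid. We have not excluded these possibilities.

\end{document}
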